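\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\SA}{\mathsf A}
\newcommand{\SB}{\mathsf B}
\newcommand{\SC}{\mathsf C}
\newcommand{\SD}{\mathsf D}
\newcommand{\SL}{\mathsf L}
\newcommand{\SM}{\mathsf M}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\ta}{\mathtt a}
\newcommand{\td}{\mathtt d}
\DeclareMathOperator{\tr}{tr}
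\DeclareMathOperator{\adj}{adj}

\title{\bf The $\tau_2$-spectrum from Cramer's rule and a count:\\
a short proof of the Grosjean--Niccoli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\ \ {\small Grosjean and Niccoli described the spectrum of the
inhomogeneous $\tau_2$-model at an odd root of unity as follows: i) The eigenvalues are the
solutions of one functional equation in a class of Laurent polynomials. ii) In Sklyanin's
basis, the eigenstates are products of solutions of a Baxter equation. We give a short,
self-contained proof of both statements. The functional equation follows from the
$q$-binomial theorem and Cramer's rule for a $2\times2$ matrix of operators, and B\'ezout's
theorem shows that it has no solutions besides the eigenvalues. We use no fusion hierarchy,
no $\mathsf Q$-operator and no site-by-site construction of the separated basis, and we
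obtain i) for all values of the parameters. For the self-adjoint family of Grosjean and
Niccoli, the polynomial Baxter solutions and the completeness of the Bethe equations then
follow by linear algebra, with two corrections to the printed statements.}

\tableofcontents

\section{Introduction}

Bazhanov and Stroganov \cite{BS} found the cyclic Lax operator of the six-vertex
$R$-matrix and related its transfer matrix, now called $\tau_2$, to the chiral Potts model.
At a root of unity the hierarchy of fused transfer matrices closes, and this gives a
functional equation for the $\tau_2$-eigenvalues \cite{BBP,Ba04}. The equation involves the
averages of the monodromy matrix, whose product formula is due to Tarasov \cite{Ta92,Ta93};
Roan \cite{Ro} proves that formula with fused Lax operators. Von Gehlen, Iorgov, Pakuliak and
Shadura \cite{GIPS} carried out Sklyanin's separation of variables (SOV) \cite{Sk} for the
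model and related the separated equations to the closure of the hierarchy.

Grosjean and Niccoli \cite{GN}, building on \cite{NT,Ni}, stated the complete result: the
functional equation characterizes the eigenvalues, and the Baxter equation determines the
eigenstates. This is Theorem 3 of \cite{GN} (all numbers refer to the arXiv version). From it
they derived polynomial Baxter solutions and Bethe equations for a family of self-adjoint
representations.

Among later works, Xu et al.\ \cite{Xu} derive an inhomogeneous Baxter equation from fusion
and test its completeness numerically. Inoue, Kuniba, Terashima and Yagi \cite{IKTY} prove
averaging formulas for a much larger class of models with fixed boundaries, using tetrahedron
equations. The closest to ours is the paper of Li, Liu and Batchelor \cite{LLB} on the
periodic Baxter--Fendley chain, a specialization of the $\tau_2$-model. They take the
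functional equation from fusion, write it as a sum over matchings, count its solutions by
B\'ezout's theorem and obtain the complete energy spectrum.

\subsection{Motivations}

Each of these routes to the functional equation passes through an auxiliary construction:
fused transfer matrices, a $\mathsf Q$-operator, or an SOV basis built by induction on the
length of the chain. In \cite{GN} it is the last one, and the averages and the simplicity of
the spectrum depend on it as well. We show that the eigenvalues can be characterized without
any of them, in three steps.
\begin{itemize}
\item[i)] Let $T$ be the shift $\la\mapsto q\la$, where $q^p=1$, and apply the matrix
$\SM(\la)T$ to a numerical vector. The two components commute, and each is a sum of four
$q^2$-commuting terms. Their $p$-th powers are therefore explicit scalars
(Lemma~\ref{powers}).
\item[ii)] Cramer's rule and a geometric sum then show that the Baxter difference operator
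divides the characteristic polynomial of a numerical $2\times2$ matrix
(Lemma~\ref{division}). Hence every eigenvalue solves the functional equation.
\item[iii)] In each charge sector of a chain of $N$ sites the equation has at most $p^{N-1}$
solutions. Generically there are $p^{N-1}$ distinct eigenvalues, as one sees at a point where
the sites decouple. So the two sets coincide, and a limit removes the genericity.
\end{itemize}
Step i) also makes the shift operators of the SOV method invertible and periodic. The SOV
basis is then the orbit of a single covector, and the eigenstates are read off.

Several ingredients are borrowed. The commutativity in i) says that $\SM(\la)T$ is a Manin
matrix; for this point of view, and for Cramer's rule in this setting, see \cite{CF,CFR}. The
scalars in i) are Tarasov's averages, and generating the SOV basis from one vector is also his
idea \cite{Ta93}. The matching expansion and the B\'ezout count appear in \cite{LLB} for the
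chain studied there. Testing a generic property at a special point is a standard device, used
in \cite{GN} too. To our knowledge, the four-term proof of Lemma~\ref{powers} and the identity
of Lemma~\ref{division} are new. They are what replaces the auxiliary constructions.

The only property of the model that we quote is the Yang--Baxter relation. We also use the
$q$-binomial theorem and two textbook facts on polynomial systems, stated where they are needed.

\subsection{Organization of the paper}

Section 2 fixes the notation. Section 3 proves the main result: Theorems \ref{eigenvalues} and
\ref{eigenstates} together are Theorem 3 of \cite{GN}, and Theorems 1 and 2 of \cite{GN} are
proved on the way. Remark~\ref{class} explains how the class of functions must be read.
Section 4 derives Theorem 4 and Proposition 2 of \cite{GN}, on self-adjoint representations,
with the corrections explained in Remarks \ref{signs} and \ref{parity}. Section 5 says what is
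left aside.

\section{The $\tau_2$-model}

\subsection{Definitions and basic relations}

Let $p\ge3$ be odd, let $q$ be a primitive $p$-th root of unity, and fix $q^{1/2}$, so that
$q^{p/2}=\pm1$. On $V=(\BC^p)^{\otimes N}$ let $\su_n,\sv_n$ be the unitary clock and shift
operators of the site $n$, with $\su_n\sv_n=q\sv_n\su_n$ and $\su_n^p=\sv_n^p=1$. The Lax
operator is
\begin{equation}
\SL_n(\la)=\begin{pmatrix}
\alpha_n\la\sv_n-\beta_n\la^{-1}\sv_n^{-1}&\su_n(q^{-1/2}a_n\sv_n+q^{1/2}b_n\sv_n^{-1})\\
\su_n^{-1}(q^{1/2}c_n\sv_n+q^{-1/2}d_n\sv_n^{-1})&\gamma_n\la^{-1}\sv_n-\delta_n\la\sv_n^{-1}
\end{pmatrix}.
\end{equation}
The $6N$ parameters $\alpha_n,\beta_n,a_n,b_n,c_n,d_n$ are nonzero complex numbers, and
$\gamma_n=a_nc_n/\alpha_n$, $\delta_n=b_nd_n/\beta_n$. A property is \emph{generic} if it holds
outside the zero set of a nonzero polynomial in $\alpha_n^{\pm1},\beta_n^{\pm1},a_n,b_n,c_n,d_n$.
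To see that such a polynomial is nonzero, we may evaluate it at a point where some of the
$a_n,b_n,c_n,d_n$ vanish.

The monodromy matrix, the transfer matrix and the charge are
\begin{equation}
\SM(\la)=\SL_N(\la)\cdots\SL_1(\la)=\begin{pmatrix}\SA(\la)&\SB(\la)\\ \SC(\la)&\SD(\la)\end{pmatrix},
\qquad \tau_2=\SA+\SD,\qquad \Theta=\sv_1\cdots\sv_N .
\end{equation}
The matrix $\SM$ obeys the six-vertex Yang--Baxter relation \cite{BS}. We need two standard
consequences. Each of $\tau_2(\la)$, $\SA(\la)$, $\SB(\la)$ is a commuting family, and
\begin{equation}\label{exchange}
\Big(\frac{q\la}{\mu}-\frac{\mu}{q\la}\Big)\SB(\la)\SA(\mu)
=\Big(\frac{\la}{\mu}-\frac{\mu}{\la}\Big)\SA(\mu)\SB(\la)+(q-q^{-1})\SB(\mu)\SA(\la).
\end{equation}

From the form of $\SL_n$ one sees that $\Theta$ commutes with $\SA$ and $\SD$, and that
$\SB\Theta=q\Theta\SB$. The powers of $\la$ are $N,N-2,\dots,-N$ in $\SA$ and $\SD$, and
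$N-1,N-3,\dots,1-N$ in $\SB$. Put
\[
\kappa_+=\prod_n\alpha_n,\qquad\kappa_-=\prod_n(-\beta_n),\qquad
\nu_+=\prod_n(-\delta_n),\qquad\nu_-=\prod_n\gamma_n .
\]
The coefficient of $\la^{\pm N}$ in $\tau_2$ is $\kappa_\pm\Theta^{\pm1}+\nu_\pm\Theta^{\mp1}$.
For $k\in\BZ_p$, the sector $V_k=\ker(\Theta-q^k)$ has dimension $p^{N-1}$. Let $\Sigma^k$ be the
set of joint eigenvalues $t(\la)$ of the family $\tau_2(\la)$ on $V_k$. It lies in the class
\begin{equation}\label{Pk}
\CP_k=\Big\{\,\sum_{j=0}^Nt_j\la^{N-2j}\ :\ t_0=q^k\kappa_++q^{-k}\nu_+,\ \
t_N=q^{-k}\kappa_-+q^{k}\nu_-\Big\}.
\end{equation}

\subsection{Quantum and classical determinants}

The quantum determinant $\Delta=\Delta_1\cdots\Delta_N$ is the scalar in the inversion formula
\begin{equation}\label{inversion}
\begin{pmatrix}\SD(\la/q)&-\SB(\la/q)\\-\SC(\la/q)&\SA(\la/q)\end{pmatrix}\SM(\la)
=\Delta(\la)\begin{pmatrix}1&0\\0&1\end{pmatrix},
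\end{equation}
where
\begin{equation}\label{Deltan}
\Delta_n(\la)=-\frac{q}{\alpha_n\beta_n}
\Big(\frac{a_n\beta_n}{\la}+\frac{b_n\alpha_n\la}{q}\Big)
\Big(\frac{c_n\beta_n}{\la}+\frac{d_n\alpha_n\la}{q}\Big).
\end{equation}
For one site, \eqref{inversion} is checked directly from $\su\sv=q\sv\su$: one has
$\SB\SC=q\,ac\,\sv^2+ad+bc+q^{-1}bd\,\sv^{-2}$, and $\SC\SB$ is the same with $q$ and $q^{-1}$
exchanged. The formula extends to $N$ sites because taking the adjugate reverses a product of
matrices belonging to different sites.

We write $\La=\la^p$ and call $\{q^j\la:j\in\BZ_p\}$ the \emph{orbit} of $\la\ne0$. The
\emph{average} of a function $f$ is $[f](\La)=f(\la)f(q\la)\cdots f(q^{p-1}\la)$. As $p$ is odd,
\begin{equation}\label{average}
[x\la+y/\la]=x^p\La+y^p/\La,\qquad [1+x\la]=1+x^p\La .
\end{equation}
Define the numerical matrices
\begin{equation}
\CL_n(\La)=\begin{pmatrix}\alpha_n^p\La-\beta_n^p/\La&q^{p/2}(a_n^p+b_n^p)\\
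q^{p/2}(c_n^p+d_n^p)&\gamma_n^p/\La-\delta_n^p\La\end{pmatrix},\qquad
\CM=\CL_N\cdots\CL_1=\begin{pmatrix}\CA&\CB\\ \CC&\CD\end{pmatrix}.
\end{equation}
Both $\det\CL_n$ and $[\Delta_n]$ equal
$-(\alpha_n^p\delta_n^p\La^2+a_n^pd_n^p+b_n^pc_n^p+\beta_n^p\gamma_n^p\La^{-2})$. Hence
\begin{equation}\label{detM}
\det\CM=[\Delta].
\end{equation}

\section{The $\tau_2$-spectrum: general representations}

\subsection{Average values as $p$-th powers}

Fix an orbit, and let $W$ be the finite-dimensional space of $V$-valued functions on it. On $W$,
let $\la$ act by multiplication and let $(T\psi)(\la)=\psi(q\la)$. Then $T\la=q\la T$ and $T^p=1$,
and $\la^p=\La$ is a number. For $x,y\in\BC$ define the operators
\begin{equation}
X=\big(x\SA(\la)+y\SB(\la)\big)T,\qquad Y=\big(x\SC(\la)+y\SD(\la)\big)T .
\end{equation}

\begin{lem}\label{powers}
The operators $X$ and $Y$ commute, and
\begin{equation}\label{Xp}
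X^p=\CA(\La)x^p+\CB(\La)y^p,\qquad Y^p=\CC(\La)x^p+\CD(\La)y^p .
\end{equation}
In particular $(\SA T)^p=[\SA]=\CA$, and likewise for $\SB,\SC,\SD$.
\end{lem}

\begin{proof}
Take \eqref{inversion} at $q\la$. Its off-diagonal entries say that the coefficients of $x^2$ and
$y^2$ in $XY-YX$ vanish. The equality of its diagonal entries says the same of the coefficient of $xy$.

We prove \eqref{Xp} by induction on $N$. Let $X',Y'$ be the operators of the first $N-1$ sites,
with $X'=xT$ and $Y'=yT$ if $N=1$. They commute with each other and with $\su_N,\sv_N$, and
$X'\la=q\la X'$, $Y'\la=q\la Y'$. Dropping the index $N$, we have
\begin{align*}
X&=\alpha\,\la\sv X'+q^{-1/2}a\,\su\sv Y'+q^{1/2}b\,\su\sv^{-1}Y'-\beta\,\la^{-1}\sv^{-1}X',\\
Y&=-\delta\,\la\sv^{-1}Y'+q^{-1/2}d\,\su^{-1}\sv^{-1}X'+q^{1/2}c\,\su^{-1}\sv X'
+\gamma\,\la^{-1}\sv Y' .
\end{align*}
In each line the four terms $P_1,\dots,P_4$, in the order written, satisfy $P_jP_i=q^2P_iP_j$ for
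all $i<j$. Since $q^2$ is a primitive $p$-th root of unity, the $q$-binomial theorem gives
$(P+P')^p=P^p+P'^p$ whenever $P'P=q^2PP'$. So the $p$-th power of each line is $\sum_iP_i^p$.
Reordering the factors of $P_i^p$ produces only powers of $q^{p(p-1)/2}=1$. Therefore
\[
\begin{pmatrix}X^p\\Y^p\end{pmatrix}=\CL_N(\La)\begin{pmatrix}X'^p\\Y'^p\end{pmatrix},
\]
which proves \eqref{Xp}. For the last assertion take $(x,y)=(1,0)$ and $(0,1)$.
\end{proof}

\subsection{The functional equation from Cramer's rule}

\begin{lem}\label{division}
For $z\in\BC$ let $H=z^2-z\,\tau_2(\la)T+\Delta(q\la)T^2$. There is an operator $K$ on $W$ such that
\begin{equation}\label{HK}
HK=\det\big(\CM(\La)-z^p\big)\cdot\mathrm{id}_W .
\end{equation}
\end{lem}

\begin{proof}
The first row of \eqref{inversion} at $q\la$ gives $\SD T\,\SA T-\SB T\,\SC T=\Delta(q\la)T^2$ and
$\SD T\,\SB T=\SB T\,\SD T$. We may thus eliminate $y$ as in Cramer's rule:
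\begin{equation}\label{cramer}
xH=(\SD T-z)(X-zx)-\SB T\,(Y-zy).
\end{equation}
The geometric sums
\[
S_X=\sum_{i=0}^{p-1}X^i(zx)^{p-1-i},\qquad S_Y=\sum_{i=0}^{p-1}Y^i(zy)^{p-1-i}
\]
commute. Multiply \eqref{cramer} on the right by $S_XS_Y=S_YS_X$ and use \eqref{Xp}:
\[
xH\,S_XS_Y=\big((\CA-z^p)x^p+\CB y^p\big)(\SD T-z)S_Y-\big(\CC x^p+(\CD-z^p)y^p\big)\SB T\,S_X .
\]
Let $K$ be the coefficient of $x^{p-1}y^{p-1}$ in $S_XS_Y$. Comparing the coefficients of
$x^py^{p-1}$ gives
\[
HK=(\CA-z^p)\big((\SD T)^p-z^p\big)-\CC\,(\SB T)^p=(\CA-z^p)(\CD-z^p)-\CC\CB .\qedhere
\]
\end{proof}

As in \cite{GN}, let $\ta,\td$ be functions on $\BC\setminus\{0\}$ with
\begin{equation}\label{ad}
\ta(\la)\,\td(\la/q)=\Delta(\la),\qquad [\ta]+[\td]=\tr\CM .
\end{equation}
By \eqref{detM}, $[\ta]$ and $[\td]$ are the two eigenvalues of $\CM$. The Baxter equation is
\begin{equation}\label{baxter}
t(\la)Q(\la)=\ta(\la)Q(\la/q)+\td(\la)Q(q\la).
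\end{equation}
On the orbit of $\la$ it is a linear system for the values $Q(q^j\la)$. Its matrix $D_t(\la)$ is
the cyclic tridiagonal $p\times p$ matrix of the operator $t-\ta T^{-1}-\td T$.

The permutations contributing to $\det D_t$ are the two rotations of the cycle $\BZ_p$ and its
matchings, that is, its sets $E$ of disjoint pairs $\{j-1,j\}$. The first condition in \eqref{ad}
therefore gives, on its own,
\begin{equation}\label{matchings}
\det D_t=F_t-[\ta]-[\td],\qquad
F_t(\la)=\sum_E\ \prod_{\{j-1,j\}\in E}\big(-\Delta(q^j\la)\big)\prod_{j\text{ unmatched}}t(q^j\la).
\end{equation}
So the functional equation $\det D_t\equiv0$ of \cite{GN} reads $F_t=\tr\CM$, for every choice of
$\ta,\td$.

\begin{propn}\label{necessity}
Every $t\in\Sigma^k$ satisfies $F_t=\tr\CM$.
\end{propn}

\begin{proof}
Both sides are Laurent polynomials, so it is enough to consider orbits with $\det\CM(\La)\ne0$.
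There we can choose $z\ne0$ with $z^p+z^{-p}\det\CM=F_t$. Apply \eqref{matchings} to the pair
$(z,\Delta(q\la)/z)$ in place of $(\ta,\td)$. It shows that $t-zT^{-1}-z^{-1}\Delta(q\la)T$ is
singular. This operator is the restriction of $-z^{-1}HT^{-1}$ to the functions with values in the
line of an eigenvector for $t$. Hence $H$ is singular, and \eqref{HK} forces $\det(\CM-z^p)=0$.
That is, $\tr\CM=z^p+z^{-p}\det\CM=F_t$.
\end{proof}

\subsection{Simplicity of the spectrum}

\begin{thm}\label{simple}
For generic parameters, $\tau_2(\la)$ has $p^N$ distinct eigenvalues. In particular it is
diagonalizable, and each $\Sigma^k$ has $p^{N-1}$ elements.
\end{thm}

\begin{proof}
Consider a point with
\begin{equation}\label{test}
b_n=c_n=d_n=0,\qquad a_n\neq0,\qquad (\beta_n/\alpha_n)^p\ \text{ pairwise distinct}.
\end{equation}
The second row of every $\SL_n$ vanishes there, so
$\tau_2(\la)=\prod_n(\alpha_n\la\sv_n-\beta_n\la^{-1}\sv_n^{-1})$. On the state where $\sv_n=w_n$
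for all $n$, with $w_n^p=1$, the eigenvalue has the zeros $\la^2=\beta_n/(\alpha_nw_n^2)$. These
determine every $w_n^2$, hence every $w_n$. So the $p^N$ eigenvalues are distinct functions, and
they take distinct values at some $\la_0$. The discriminant of the characteristic polynomial of
$\tau_2(\la_0)$ is thus a nonzero polynomial in the parameters.
\end{proof}

\subsection{Characterization of the eigenvalues by counting}

We use two standard facts on $m$ polynomials $f_1,\dots,f_m$ of degree at most $p$ in $m$ complex
variables; see \cite[Chapter 5]{GH}.
\begin{itemize}
\item[a)] (B\'ezout.) If their homogeneous parts of degree $p$ vanish together only at the origin,
then the $f_j$ have at most $p^m$ common zeros.
\item[b)] (Continuity of zeros.) Given a neighbourhood of an isolated common zero, every system
with sufficiently close coefficients has a zero in that neighbourhood.
\end{itemize}

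\begin{thm}\label{eigenvalues}
For all values of the parameters and all $k\in\BZ_p$,
\begin{equation}
\Sigma^k=\{\,t\in\CP_k\ :\ \det D_t(\la)=0\ \text{ for all }\la\ne0\,\}.
\end{equation}
\end{thm}

\begin{proof}
One inclusion is Proposition~\ref{necessity}. If $N=1$, then $\CP_k$ is a single point and there is
nothing more to prove. Let $N\ge2$.

For $t\in\CP_k$, the Laurent polynomial $F_t$ is invariant under $\la\mapsto q\la$, has parity
$(-1)^N$, and has exponents between $-pN$ and $pN$. Hence
\[
F_t-\tr\CM=\sum_{j=0}^Nf_j\,\La^{N-2j},
\]
where the $f_j$ are polynomials of degree at most $p$ in the free coefficients $t_1,\dots,t_{N-1}$.
Let $S_k\subset\CP_k$ be the set where $f_1=\dots=f_{N-1}=0$. It contains all solutions in $\CP_k$
of the functional equation, so it suffices to prove $S_k\subset\Sigma^k$.

Terms of degree $p$ come only from the empty matching. They add up to $[t^\circ]$, where
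$t^\circ=\sum_{j=1}^{N-1}t_j\la^{N-2j}$. This product involves only the powers $\La^{N-2j}$ with
$1\le j\le N-1$, and it vanishes identically only if $t^\circ=0$. By a), $|S_k|\le p^{N-1}$ for all
parameters. For generic parameters the subset $\Sigma^k$ already has $p^{N-1}$ elements, so
$S_k=\Sigma^k$.

Now take arbitrary parameters and $t\in S_k$. As $S_k$ is finite, b) shows that $t$ is a limit of
points $t^{(i)}$ of the sets $S_k$ attached to a sequence of generic parameters tending to the
given ones. Each $t^{(i)}$ has a unit eigenvector in $V_k$, a space independent of the parameters.
A subsequence of these vectors converges, and its limit is an eigenvector with eigenvalue $t$.
\end{proof}

\begin{rem}\label{class}
The class named in \cite[Theorem 3]{GN} prescribes only the degree and the parity of $t$. The
asymptotic conditions in \eqref{Pk}, which \cite{GN} introduces right after that class, must be
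read as part of it. Indeed, multiply the rows of $\SL_N$ by $q^m$ and $q^{-m}$. This changes neither
$\Delta$ nor $\CM$, so the eigenvalues of $q^m\SA+q^{-m}\SD$ solve the same functional equation. For
$m\not\equiv0 \pmod p$ and generic parameters they lie in no $\CP_k$.
\end{rem}

\subsection{SOV representation and construction of the eigenstates}

Consider the following condition on the numerical matrix $\CM$:
\begin{equation}\label{S}
\begin{gathered}
\CB(\La)=Z_N\prod_{r=1}^{N-1}\Big(\frac{\La}{Z_r}-\frac{Z_r}{\La}\Big)\quad\text{with }
Z_1,\dots,Z_N\ne0,\\
Z_1^2,\dots,Z_{N-1}^2\ \text{ distinct},\qquad \CA(Z_r)\ne0\ \text{ for }r<N .
\end{gathered}
\end{equation}
The matrix $\CM(Z_r)$ is then triangular for $r<N$. As for the SOV coefficients of \cite{GN}, we
take $\ta,\td$ such that $[\ta](Z_r)$ is its eigenvalue $\CA(Z_r)$. Let $\eta$ run over the $p^N$
points $(\eta_1,\dots,\eta_N)$ with $\eta_r^p=Z_r$. We write $q^{\pm e_r}\eta$ for the point obtained
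by multiplying $\eta_r$ by $q^{\pm1}$, and we put
\[
B_\eta(\la)=\eta_N\prod_{r=1}^{N-1}\Big(\frac{\la}{\eta_r}-\frac{\eta_r}{\la}\Big).
\]

\begin{propn}\label{SOV}
Condition \eqref{S} is generic. Whenever it holds, there is a basis of covectors $\langle\eta|$ such
that, for all $r<N$,
\begin{equation}\label{action}
\begin{aligned}
\langle\eta|\SB(\la)&=B_\eta(\la)\langle\eta|,&\qquad
\langle\eta|\Theta&=\langle q^{-e_N}\eta|,\\
\langle\eta|\SA(\eta_r)&=\ta(\eta_r)\langle q^{-e_r}\eta|,&
\langle\eta|\SD(\eta_r)&=\td(\eta_r)\langle q^{e_r}\eta| .
\end{aligned}
\end{equation}
In particular $\SB(\la)$ is diagonalizable with simple spectrum.
\end{propn}

\begin{proof}
View $\La^{N-1}\CB$ and $\La^N\CA$ as polynomials in $\La^2$. Condition \eqref{S} says that the two
extreme coefficients and the discriminant of the first, and its resultant with the second, are
nonzero. So one example proves genericity. At the point \eqref{test} we have
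$\CB=q^{p/2}a_1^p\prod_{n\ge2}(\alpha_n^p\La-\beta_n^p/\La)$, which has the required form, with
distinct $Z_r^2$. This persists when the $c_n$ are made small and nonzero. Then
$\det\CM=\prod_n(-\beta_n^p\gamma_n^p\La^{-2})$ has no zeros, so $\CA$ cannot vanish where $\CB$ does.

Assume \eqref{S}. The commuting family $\SB(\la)$ has at least one eigencovector. By
Lemma~\ref{powers}, the average of its eigenvalue is $\CB$. Factorizing the eigenvalue and using
\eqref{average}, we see that it equals $B_{\eta^\circ}$ for one of our points $\eta^\circ$. Call the
covector $\langle\eta^\circ|$.

Each $\SA(\eta_r)$ is invertible, since $[\SA](Z_r)=\CA(Z_r)\ne0$. By \eqref{exchange} with
$\mu=\eta_r$, it maps a covector with eigenvalue $B_\eta$ to one with eigenvalue $B_{q^{-e_r}\eta}$.
Similarly $\Theta$ maps it to one with eigenvalue $B_{q^{-e_N}\eta}$. For integers $h_r\ge0$ define
\[
\langle q^{-h_1}\eta^\circ_1,\dots,q^{-h_N}\eta^\circ_N|
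=\langle\eta^\circ|\,\Theta^{h_N}\prod_{r=1}^{N-1}\ \prod_{j=0}^{h_r-1}
\frac{\SA(q^{-j}\eta^\circ_r)}{\ta(q^{-j}\eta^\circ_r)} .
\]
The operators on the right commute. The expression is $p$-periodic in every $h_r$, because
$\Theta^p=1$ and $[\SA](Z_r)=[\ta](Z_r)$. We obtain $p^N$ nonzero covectors obeying the first three
relations in \eqref{action}. Their eigenvalues are distinct, so they form a basis.

Finally, the upper left entry of \eqref{inversion} at $\la=q\eta_r$ gives
\[
\langle\eta|\SD(\eta_r)\SA(q\eta_r)=\td(\eta_r)\ta(q\eta_r)\langle\eta|
=\td(\eta_r)\langle q^{e_r}\eta|\SA(q\eta_r).
\]
Cancelling $\SA(q\eta_r)$ gives the fourth relation.
\end{proof}

\begin{thm}\label{eigenstates}
Let $t\in\Sigma^k$.
\begin{itemize}
\item[i)] The Baxter equation \eqref{baxter} has a nonzero solution $Q_t$ on every orbit. It is unique
up to a factor on every orbit where $[\ta]\ne[\td]$. For generic parameters this excludes only
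finitely many orbits, so $Q_t$ is unique up to quasi-constants (functions of $\La$).
\item[ii)] Under \eqref{S}, the formula
\begin{equation}\label{wave}
\langle\eta|t\rangle=\eta_N^{-k}\prod_{r=1}^{N-1}Q_t(\eta_r)
\end{equation}
defines an eigenstate $|t\rangle\in V_k$ with eigenvalue $t$, and such states span the eigenspace of
$t$ in $V_k$. For generic parameters $Q_t$ is unique up to a factor on the orbit of each $\eta_r$, and
the states $|t\rangle$, one for each eigenvalue, form a basis of $V$.
\end{itemize}
\end{thm}

\begin{proof}
i) Existence is the equation $\det D_t=0$. For two solutions $Q,\tilde Q$, the Wronskian
$w(\la)=Q(\la)\tilde Q(\la/q)-\tilde Q(\la)Q(\la/q)$ satisfies $\ta(\la)w(\la)=\td(\la)w(q\la)$.
Going once round the orbit gives $[\ta]w=[\td]w$. If $[\ta]\ne[\td]$, then $w=0$. Moreover one of
$\ta,\td$ has no zero on the orbit, so a solution is determined by two consecutive values. Hence
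$Q$ and $\tilde Q$ are proportional. (This is the usual argument, as in \cite{GN}.) Finally,
$([\ta]-[\td])^2=(\tr\CM)^2-4\det\CM$ is a Laurent polynomial whose coefficient of $\La^{2N}$ is
$(\kappa_+^p-\nu_+^p)^2$, which is generically nonzero.

ii) By \eqref{action}, $\psi$ lies in $V_k$ if and only if
$\langle\eta|\psi\rangle=\eta_N^{-k}\Phi(\eta_1,\dots,\eta_{N-1})$ for some function $\Phi$. For such
$\psi$ the extreme coefficients of $\tau_2$ and $t$ agree, so
$\la^{N-2}\langle\eta|(\tau_2(\la)-t(\la))|\psi\rangle$ is a polynomial in $\la^2$ of degree at most
$N-2$. It is zero if and only if it vanishes at the $N-1$ distinct points $\eta_r^2$. By
\eqref{action}, this says that $\Phi$ solves \eqref{baxter} in each variable. The eigenspace is
therefore $\bigotimes_{r<N}\ker D_t(\eta^\circ_r)$, which proves the first assertion. For generic
parameters this space has dimension one by Theorem~\ref{simple}, and so has each factor. The same
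theorem shows that the eigenstates form a basis.
\end{proof}

\section{The $\tau_2$-spectrum: self-adjoint representations}

\subsection{Polynomial coefficients for the Baxter equation}

Fix $\epsilon=\pm1$, write $*$ for complex conjugation, and read site indices modulo $N$. The family
of \cite[Section 4.2]{GN} is defined by
\begin{gather}
c_n=-\epsilon b_n^*,\qquad d_n=-\epsilon a_n^*,\qquad\beta_n=\epsilon a_n^*b_n/\alpha_n^*,\label{sa1}\\
\prod_n\frac{\alpha_n^*}{\alpha_n}=1,\qquad\frac{b_n}{b_n^*}=\frac{a_n}{a_n^*},\qquad
\frac{\alpha_{n+1}^*\alpha_n^*}{\alpha_{n+1}\alpha_n}=\frac{b_{n+1}^*b_n}{b_{n+1}b_n^*}.\label{sa2}
\end{gather}
By \eqref{sa1}, $\gamma_n=-\beta_n^*$ and $\delta_n=-\alpha_n^*$. The entrywise adjoint of $\SL_n(\la)$
is then $J\SL_n(\la^*)J^{-1}$, with
$J=\left(\begin{smallmatrix}0&1\\-\epsilon&0\end{smallmatrix}\right)$. Hence
$\tau_2(\la)^\dagger=\tau_2(\la^*)$, and every eigenvalue satisfies $t(\la)^*=t(\la^*)$.

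Choose $\rho_1$ with $\rho_1^2=-\epsilon\alpha_1b_1^*/(\alpha_1^*b_1)$, and put
$\rho_{n+1}=\rho_n\alpha_n^*/\alpha_n$. By \eqref{sa2}, $\rho_{N+1}=\rho_1$ and
$\rho_n^2=-\epsilon\alpha_nb_n^*/(\alpha_n^*b_n)$ for all $n$. It follows that
\begin{equation}\label{rho}
\rho_n^2a_nb_n=-\alpha_n\beta_n,\qquad
\frac{c_n}{b_n}=\frac{d_n}{a_n}=\rho_n\rho_{n+1},\qquad
\frac{\gamma_n}{\beta_n}=\frac{\delta_n}{\alpha_n}=-\frac{\rho_{n+1}}{\rho_n}.
\end{equation}
In particular $\nu_\pm=\kappa_\pm$, and $\kappa_-=\nu_-^*$ is real. Put
$\xi_{2n-1}=\rho_nb_n/\beta_n$ and $\xi_{2n}=\rho_na_n/\beta_n$. Then
\[
\xi_{2n-1}\xi_{2n}=-\alpha_n/\beta_n,\qquad
\xi_{2n-1}^2=-\epsilon|\alpha_n/a_n|^2,\qquad\xi_{2n}^2=-\epsilon|\alpha_n/b_n|^2,
\]
so that $\xi_j^*=-\epsilon\xi_j$.

\begin{lem}\label{coefficients}
The Laurent polynomials
\begin{equation}\label{adpoly}
\ta(\la)=\kappa_-\la^{-N}\prod_{j=1}^{2N}(1-q^{-1/2}\xi_j\la),\qquad
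\td(\la)=\kappa_-\la^{-N}\prod_{j=1}^{2N}(1+q^{1/2}\xi_j\la)
\end{equation}
satisfy \eqref{ad}. Moreover $[\ta]=\CA+\rho_1^p\CB$ and $[\td]=\CA-\rho_1^p\CB$.
\end{lem}

\begin{proof}
Substituting \eqref{rho} into \eqref{Deltan} and into $\CL_n$ gives
\begin{gather*}
\Delta_n(\la)=\frac{\rho_{n+1}}{\rho_n}\,\frac{q\beta_n^2}{\la^2}
\prod_{j=2n-1}^{2n}(1-q^{-1}\xi_j^2\la^2),\\
\CL_n(\La)\begin{pmatrix}1\\ \pm\rho_n^p\end{pmatrix}
=-\frac{\beta_n^p}{\La}\prod_{j=2n-1}^{2n}(1\mp q^{p/2}\xi_j^p\La)\
\begin{pmatrix}1\\ \pm\rho_{n+1}^p\end{pmatrix}.
\end{gather*}
Take the product over the sites. The first line gives $\Delta(\la)=\ta(\la)\td(\la/q)$. The second
shows that $(1,\pm\rho_1^p)$ are eigenvectors of $\CM$, with eigenvalues $[\ta]$ and $[\td]$.
\end{proof}

\begin{rem}\label{signs}
The coefficients printed in \cite[Lemma 6]{GN} have the prefactors $(\pm i)^N\prod_n\beta_n$ in place
of $\kappa_-$, and $i^{(1+\epsilon)/2}|\xi_j|$ in place of $\xi_j$. They agree with \eqref{adpoly},
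for a suitable sign of $\rho_1$, when $4$ divides $N$ and the $\xi_j$ have a common argument. In the
other cases they violate $[\ta]+[\td]=\tr\CM$ at order $\La^{-N}$ or $\La^{2-N}$, and have to be
corrected as in \eqref{adpoly}.
\end{rem}

From now on $\ta,\td$ are given by \eqref{adpoly}, and we assume $[\ta]\not\equiv[\td]$. This holds
whenever $\sum_j\xi_j^p\ne0$. It is thus automatic when the $\xi_j$ have a common argument, as in
the formulas of \cite{GN}.

\subsection{Polynomial solutions of the Baxter equation}

A polynomial is \emph{string-free} if it has no factor $\la^p-c$ with $c\in\BC$. As in \cite{Ni,GN},
the degree bound below comes from a cofactor of $D_t$. Here existence is obtained first, so the
zeros of different cofactors need not be compared.

\begin{thm}\label{polynomial}
For $t\in\Sigma^k$, equation \eqref{baxter} has a string-free polynomial solution $Q_t$, unique up to
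a constant. Every polynomial solution is $Q_t$ times a polynomial in $\La$. One can write
\begin{equation}\label{Qform}
Q_t(\la)=\la^{m_0}\prod_{h=1}^{(p-1)N-m_0-m_\infty}(\la_h-\la),\qquad
\la_h\ne0,\quad 0\le m_0<p,\quad m_\infty\ge0,
\end{equation}
where each of $m_0,m_\infty$ is congruent to $k$ or $-k$ modulo $p$. The map
$\la\mapsto\epsilon\la^*$ permutes the roots $\la_h$.
\end{thm}

\begin{proof}
\emph{Existence and uniqueness.} The operator $t-\ta T^{-1}-\td T$ on $\BC(\la)$ is linear over
$\BC(\La)$. Its matrix in the basis $1,\la,\dots,\la^{p-1}$ is conjugate to $D_t(\la)$ by the
Vandermonde matrix $\big((q^i\la)^j\big)$. By Theorem~\ref{eigenstates} i), its kernel is a line. This
line contains a vector $Q=\sum_{j=0}^{p-1}\la^jQ_j(\La)$ with coprime polynomials $Q_j$. That vector
is unique up to a constant, and every polynomial vector on the line is a multiple of it by a
polynomial in $\La$. The $Q_j$ are coprime exactly when $Q$ is string-free.

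\emph{Exponents.} Let $m_0<p$ be the order of $Q$ at $0$, and put $m_\infty=(p-1)N-\deg Q$. The lowest
and highest terms of \eqref{baxter} give
\begin{equation}\label{ends}
t_N=\kappa_-(q^{m_0}+q^{-m_0}),\qquad t_0=\kappa_+(q^{m_\infty}+q^{-m_\infty}).
\end{equation}
Comparing with \eqref{Pk}, where now $\nu_\pm=\kappa_\pm$, we get the congruences.

\emph{Degree.} We must show $m_\infty\ge0$. Since $t(-\la)=(-1)^Nt(\la)$ and
$\td(\la)=(-q)^N\ta(-q\la)$, the polynomial $P(\la)=\la^NQ(-\la)$ solves the transposed equation
\[
t(\la)P(\la)=\ta(q\la)P(q\la)+\td(\la/q)P(\la/q).
\]
As $Q$ is string-free, $(Q(q^i\la))_i$ and $(P(q^j\la))_j$ are nonzero right and left null vectors of
$D_t(\la)$ for every $\la\ne0$. Hence
\[
\big(\adj D_t(\la)\big)_{ij}=g(\la)\,Q(q^i\la)P(q^j\la)\qquad(i,j\in\BZ_p),
\]
where $g$ is rational with no pole at any $\la\neq 0$, that is, a Laurent polynomial. It is nonzero,
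because $D_t$ has rank $p-1$ for almost all $\la$. It satisfies $g(q\la)=g(\la)$, because
$\la\mapsto q\la$ shifts both indices of $D_t$.

The entry $(\adj D_t)_{00}$ is a tridiagonal determinant of even size $p-1$. Expanding it over
matchings as in \eqref{matchings} shows that it is even in $\la$, with exponents between $-(p-1)N$ and
$(p-1)N$. Multiplying it by $\la^{(p-1)N}$, we find that
\[
\big(\La^Ng(\la)\big)\,Q(\la)Q(-\la)
\]
is an even polynomial of degree at most $2(p-1)N$. The factor $\La^Ng$ is therefore even, so it is a
Laurent polynomial in $\la^{2p}$. It has no pole at $0$, since $Q(\la)Q(-\la)$ vanishes there only to
order $2m_0<2p$. Thus $\deg Q\le(p-1)N$.

\emph{Roots.} With $\mu=\epsilon\la^*$ we have $t(\la)^*=\epsilon^Nt(\mu)$,
$\ta(\la)^*=\epsilon^N\td(\mu)$ and $\td(\la)^*=\epsilon^N\ta(\mu)$. So $Q(\epsilon\la^*)^*$ is again a
string-free solution of \eqref{baxter}, and it is proportional to $Q$.
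\end{proof}

\subsection{Completeness of the Bethe equations}

Call $Q$ a \emph{Bethe polynomial} if it is string-free and of the form \eqref{Qform} with
$m_\infty\equiv\pm m_0\pmod p$, its roots are permuted by $\la\mapsto\epsilon\la^*$, and the quotient
\[
t_Q(\la)=\frac{\ta(\la)Q(\la/q)+\td(\la)Q(q\la)}{Q(\la)}
\]
has parity $(-1)^N$ and no pole at any $\la_h$. For simple roots, the absence of poles is the system
of Bethe equations
\begin{equation}\label{bethe}
\ta(\la_c)\prod_h(\la_c/q-\la_h)=-q^{2m_0}\,\td(\la_c)\prod_h(q\la_c-\la_h)\qquad\text{for all }c .
\end{equation}

\begin{propn}
The map $t\mapsto Q_t$ is a bijection from the spectrum $\bigcup_k\Sigma^k$ onto the set of Bethe
polynomials. If the $\xi_j$ have a common argument, then \eqref{S} holds, and \eqref{wave} with the
polynomial $Q_t$ gives an eigenstate in each of the sectors $k=\pm m_0$.
\end{propn}

\begin{proof}
By Theorem~\ref{polynomial}, $Q_t$ is a Bethe polynomial, and it determines $t$. Conversely, let $Q$ be
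a Bethe polynomial. Then $t_Q$ is a Laurent polynomial of parity $(-1)^N$, with exponents between $-N$
and $N$ and with extreme coefficients \eqref{ends}. So $t_Q\in\CP_{m_0}=\CP_{-m_0}$. The values of $Q$
give a null vector of $D_{t_Q}$ on every orbit. By Theorem~\ref{eigenvalues},
$t_Q\in\Sigma^{\pm m_0}$, and $Q=Q_{t_Q}$ by uniqueness.

Suppose that the $\xi_j$ have a common argument. Restrict $\La$ to the ray on which
$q^{p/2}\xi_j^p\La=is|\xi_j|^p$ for all $j$, with $s>0$. There $[\ta]\ne0$ and
$[\td]/[\ta]=e^{2i\theta}$, where $\theta=\sum_j\arctan(s|\xi_j|^p)$ increases from $0$ to $N\pi$. By
Lemma~\ref{coefficients}, $\CB$ has exactly $N-1$ zeros on the ray, and $\CA=[\ta]\ne0$ at each of them.
Since $\La^{N-1}\CB$ has degree at most $N-1$ in $\La^2$, this gives \eqref{S}, with
$[\ta](Z_r)=\CA(Z_r)$. Now apply Theorem~\ref{eigenstates} ii).
\end{proof}

\begin{rem}\label{parity}
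The parity of $t_Q$ is not required in \cite[Proposition 2]{GN}, but it cannot be omitted. Take
$Q=\la^{m_0}$ with $2m_0\equiv-N\pmod p$. All the other conditions hold. Yet $t_Q$ contains $\la^{1-N}$
with the coefficient $\kappa_-(q^{m_0+1/2}-q^{-m_0-1/2})\sum_j\xi_j$. This is nonzero if
$N\not\equiv1\pmod p$ and $\sum_j\xi_j\ne0$, and then $t_Q$ is not an eigenvalue.
\end{rem}

\section{Outlook}

We have not revisited the application to the chiral Potts model in \cite[Section 5]{GN}, which
combines the $\tau_2$-spectrum with the Baxter equation of \cite{BS}. Nor do we address the assertion,
made in passing in \cite[Section 4.2]{GN}, that the pair $(\tau_2,\Theta)$ has simple spectrum on the
special family \eqref{sa1}--\eqref{sa2}. None of our proofs uses it. Under \eqref{S},
Theorem~\ref{eigenstates} reduces it to the statement that every $D_t(\eta_r)$ has rank $p-1$.

Lemma~\ref{division} uses only the inversion formula and Lemma~\ref{powers}. Cramer's rule holds for
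Manin matrices of any size \cite{CFR}, so it is natural to ask whether the same argument gives the
functional equations for the higher rank cyclic representations of \cite{Ta93}.

\end{document}
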